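\documentclass{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}[Prop]{Definition}
\theoremstyle{remark}
\newtheorem{Sit}[Prop]{Situation}
\newtheorem{Rmk}[Prop]{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Gm}{\mathbf{G}_{m}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\isomto}{\overset{\sim}{\to}}
\DeclareMathOperator{\Gal}{Gal}
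\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sheafhom}{\mathbf{Hom}}
\DeclareMathOperator{\sheafext}{\mathbf{Ext}}

\title[N\'eron component complexes in arbitrary weight]
{N\'eron component complexes and duality for motives of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki extended Grothendieck's duality for N\'eron component groups
from abelian varieties to $1$-motives, over perfect residue fields.
We extend it to $p$-adic realizations of mixed motives of arbitrary weights,
where $p$ is the residual characteristic.
The coefficients are all de Rham representations in mixed characteristic
and all overconvergent $F$-isocrystals in equal characteristic,
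equipped with an integral structure and a filtration.
We construct the analogue of the Greenberg transform of the N\'eron model,
show that its component complex is a two-term complex of finite free $\Z_p$-modules,
and prove that dual motives have dual component complexes.
For $1$-motives, these objects and their pairing are the $p$-adic completions of Suzuki's.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Aim of the paper}

Let $K$ be a complete discrete valuation field
whose residue field $k$ is algebraically closed of characteristic $p>0$.
Grothendieck \cite[IX, Conj.\ 1.3]{Gro72} conjectured that
dual abelian varieties over $K$ have dual N\'eron component groups.
This was proved by B\'egueri \cite{Beg81} in mixed characteristic
and by Suzuki \cite{Suz14} in general.
Suzuki \cite{Suz19} then attached to every $1$-motive $M$ a distinguished triangle
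\begin{equation} \label{eq: Suzuki triangle}
	\mathcal{N}_0(M) \to \mathcal{N}(M) \to i_{\ast}\mathcal{P}(M),
\end{equation}
formed by the connected N\'eron model, the N\'eron model and the component complex.
He proved that a canonical morphism
$\eta_M \colon \mathcal{P}(M^{\vee}) \to R\Hom(\mathcal{P}(M), \Z[1])$ is an isomorphism.
His theorem is stated over Dedekind schemes with perfect residue fields,
and its essential case is the $p$-part over a field $K$ as above.

Grothendieck had envisaged N\'eron models for motives of all weights \cite[IX, \S 0.1]{Gro72},
and \cite[\S 1.1]{Suz19} raises the problem of extending the duality to them.
In this paper we solve that problem in terms of realizations.
For a prime $l \ne p$, everything can be read off from the cohomology of the inertia group
(Rmk.\ \ref{rmk: l-part}), so the issue is the prime $p$.

In higher weight there is no group scheme to start from.
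However, the component complex of a $1$-motive is already visible
on the Greenberg transform of $\mathcal{N}(M)$, a complex of proalgebraic groups over $k$.
It is this complex that we generalize.
The main step is an orthogonality theorem for the local conditions of Bloch and Kato \cite{BK90}
with respect to Serre duality of proalgebraic groups, valid in both characteristics.

\subsection{Main results}
\label{sec: Main results}

Let $\mathcal{C}_K$ be the category of $p$-adic representations of $G_K$ if $\operatorname{char} K = 0$,
and of $F$-isocrystals over $K$ if $\operatorname{char} K = p$.
Call an object \emph{admissible} if it is de Rham, respectively overconvergent.
Put $V^{\vee} = V^{\ast}(1)$ and $H^i(V) = \Ext^i_{\mathcal{C}_K}(\Q_p, V)$ for $i = 0, 1$.
Put $V^{\flat} = V$ if $\operatorname{char} K = 0$.
Otherwise let $V^{\flat}$ be the subquotient of $V$ with slopes in $[-1,0]$,
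where $\Q_p(1)$ has slope $-1$.
A $p$-divisible group $J$ over $K$ has a covariant rational Tate or Dieudonn\'e module
$V(J) \in \mathcal{C}_K$, normalized by $V(\Q_p/\Z_p) = \Q_p$.

By a \emph{$p$-adic motive} $M$ over $K$ we mean admissible objects
$V_{-2} \subset V_{-1} \subset V$
together with a $p$-divisible group $J$ over $K$ and an isomorphism $V(J) \cong V^{\flat}$.
In characteristic zero, $J$ is just a $G_K$-stable lattice in $V$.
In characteristic $p$, some $J$ exists for every $V$ (Prop.\ \ref{prop: flat part}).
The dual $M^{\vee}$ consists of $V_{-1}^{\perp} \subset V_{-2}^{\perp} \subset V^{\vee}$ and $J^{\vee}$.
Nothing is assumed about Hodge--Tate weights, slopes or ramification.
The filtration is also arbitrary; in geometry it consists of two steps of the weight filtration.
Examples are the realization $M_p$ of a $1$-motive $M$,
and $H^i(X)(n)$ for any smooth proper $X/K$ and any $i, n$
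(see \cite{Ked00} for overconvergence).

Let $H^1_f(V) \subset H^1_g(V) \subset H^1(V)$ be the Bloch--Kato subspaces,
defined for both characteristics in Def.\ \ref{def: local conditions}.
We have $H^1(K, T_pJ) \otimes \Q = H^1(V)$. Put
\[
	H^1_M = \{ x \in H^1(K, T_pJ) \mid
	x \text{ maps into } H^1_g(V) \text{ and into } H^1_f(V/V_{-2}) \}.
\]
Let $D(k)$ be the derived category of sheaves on the ind-rational pro-\'etale site of $k$ \cite{Suz14}.
Let $\bC(M) \in D(k)$ be the derived $p$-completion of $R\bGamma(K,J)$.
The $k$-points of $H^0\bC(M)$ are $H^1(K,T_pJ)$,
and cup product followed by the valuation gives a pairing
\begin{equation} \label{eq: cup product}
	\bC(M^{\vee}) \otimes^L \bC(M) \to \Z_p[1].
\end{equation}

\begin{MainThm} \label{main: existence}
For every $p$-adic motive $M$, there are a morphism $\bN(M) \to \bC(M)$ and a distinguished triangle
\[
	\bN_0(M) \to \bN(M) \to \bP(M)
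\]
of objects of $D(k)$ concentrated in degrees $-1, 0$, functorial in $M$, with the following properties.
\begin{enumerate}
	\item \label{item: points}
	The morphism $\bN(M) \to \bC(M)$ is an isomorphism on $H^{-1}$.
	It identifies $H^0\bN(M)$ with a proalgebraic subgroup $\bH_M$ of $H^0\bC(M)$
	such that $\bH_M(k) = H^1_M$.
	\item \label{item: finiteness}
	The group $H^0\bN_0(M)$ is connected proalgebraic,
	and $\bP(M)$ is a complex of finite free $\Z_p$-modules in degrees $-1, 0$.
	In particular, $\pi_0(\bH_M) = H^0\bP(M)$ is finitely generated over $\Z_p$.
	\item \label{item: comparison}
	For the realization of a $1$-motive, the triangle is obtained from \eqref{eq: Suzuki triangle}
	by applying $R\bGamma(\Order_K, \;\cdot\;)$ and derived $p$-completion.
\end{enumerate}
\end{MainThm}

\begin{MainThm} \label{main: duality}
Let $M$ be any $p$-adic motive.
\begin{enumerate}
	\item \label{item: eta}
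	The restriction of \eqref{eq: cup product} to $\bN(M^{\vee}) \otimes^L \bN(M)$
	comes from a unique morphism
	\[
		\eta_M \colon \bP(M^{\vee}) \to R\Hom_{\Z_p}(\bP(M), \Z_p[1]),
	\]
	and $\eta_M$ is an isomorphism.
	\item \label{item: annihilators}
	The pairing \eqref{eq: cup product} induces isomorphisms
	\begin{align*}
		H^1(K,T_pJ^{\vee})/\bH_{M^{\vee}}(k) &\isomto \Ext^1(\bN_0(M), \Z_p), \\
		H^1(K,T_pJ^{\vee})/(\bH_{M^{\vee}})_0(k) &\isomto \Ext^1(\bN(M), \Z_p),
	\end{align*}
	where $(\bH_{M^{\vee}})_0$ is the identity component.
	\item \label{item: comparison of pairings}
	For a $1$-motive $M$, the morphism $\eta_{M_p}$ is Suzuki's $\eta_M \otimes \Z_p$.
\end{enumerate}
\end{MainThm}

Statement \eqref{item: annihilators} is the cohomological counterpart
of the isomorphisms $\zeta_M$ and $\zeta_{0M}$ of \cite{Suz19}.
The case $V_{-2} = 0$, $V_{-1} = V$ takes the form of Grothendieck's original conjecture.

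\begin{MainThm} \label{main: pure}
Let $V$ be admissible and $V(J) \cong V^{\flat}$.
The inverse image of $H^1_f(V)$ in $H^1(K,T_pJ)$ is the group of $k$-points
of a canonical proalgebraic group.
Its component group $\Phi(V,J)$ is finite, and there is a canonical perfect pairing
\[
	\Phi(V^{\vee},J^{\vee}) \times \Phi(V,J) \to \Q_p/\Z_p.
\]
\end{MainThm}

For $X/K$ smooth and proper of dimension $d$ and $V = H^{2r-1}(X)(r)$,
this is a duality between component groups of the $p$-adic intermediate Jacobians
in codimensions $r$ and $d+1-r$.
The $p$-part of Grothendieck's conjecture is the case $r = 1$.

\subsection{Remarks and organization}

The results apply at every closed point of a Dedekind scheme
with perfect residue field of characteristic $p$, through the completed strict henselization.
Perfectness cannot be dropped, even for abelian varieties \cite{BB00}.
We do not construct group schemes over $\Order_K$ in higher weight,
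nor a $\Z$-structure relating the different primes.
The comparison with $1$-motives uses the results of \cite{Suz19},
so we claim no new proof in that case.

We build on the following work.
The formalism is Suzuki's, and the duality with finite coefficients is due to
B\'egueri, Bester and Suzuki \cite{Beg81}, \cite{Bes78}, \cite{Suz14}.
Over finite extensions of $\Q_p$, the orthogonality of the local conditions is \cite[Prop.\ 3.8]{BK90}.
Our proof in mixed characteristic adapts B\'egueri's dimension count for abelian varieties.
In equal characteristic the dimensions are infinite,
and we use a residue computation and Kedlaya's full faithfulness theorem \cite{Ked04b} instead.
The closest result we know in that setting is Lazda's \cite{Laz26}.
For finite residue fields, he proves local Tate duality for $F$-gauges
and shows that syntomic cohomology over $\Order_K$ is Lagrangian.
Here no integral structure over $\Order_K$ is given.
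The use of a slope interval of length one as an intermediate Jacobian
goes back to Artin and Mazur \cite{AM77}.

In \S \ref{sec: groups} we collect facts on proalgebraic groups and flat cohomology.
In \S \ref{sec: admissible} we define the local conditions.
In \S \ref{sec: log lattices} we prove the estimate needed in equal characteristic.
In \S \ref{sec: exponential} we show that the Bloch--Kato exponential is algebraic,
and in \S \ref{sec: orthogonality} we determine its orthogonal.
In \S \ref{sec: duality} we construct the N\'eron complexes and prove the duality.
The comparison with $1$-motives is in \S \ref{sec: comparison}.

\begin{Notation}
Put $W = W(k)$ and $K_0 = W[1/p]$, with Frobenius $\sigma$.
Let $\bW$ be the perfect group scheme of Witt vectors.
The letter $k'$ always denotes an algebraically closed extension of $k$.
We put $K_{k'} = (W(k') \hat{\otimes}_W \Order_K) \otimes_{\Order_K} K$,
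and a subscript $k'$ denotes base change to $K_{k'}$.
We write $A_{\Q} = A \otimes \Q$.
``Of finite exponent'' means killed by a power of $p$.
The identity component of a proalgebraic group $P$ is $P_0$,
and $\PD$ denotes the Pontryagin dual.
For $F \in D(k)$, we put $F^{\D} = R\sheafhom(F,\Z_p)[1]$, where $\Z_p = \varprojlim \Z/p^n$ as a sheaf.
``Up to isogeny'' means after tensoring all Hom groups with $\Q$.
\end{Notation}

\section{Proalgebraic groups and cohomology of $p$-divisible groups}
\label{sec: groups}

We recall some facts from \cite{Ser60} and \cite[\S\S 2.1--2.4]{Suz14}.
The bounded derived category of ind-proalgebraic groups over $k$ embeds fully faithfully in $D(k)$.
Taking $k'$-points is exact on sheaves and faithful on proalgebraic groups.
Surjective towers of sheaves and towers of proalgebraic groups have no higher inverse limits.
For $P = \varprojlim P_{\lambda}$ proalgebraic, the sheaf $\sheafext^i(P,\Q/\Z)$ is
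$\pi_0(P)^{\PD}$ for $i=0$,
an ind-algebraic group $P^{\ast} = (P_0)^{\ast} = \varinjlim P_{\lambda}^{\ast}$ for $i=1$,
and zero for $i \ge 2$.
Its $k'$-points are the corresponding Ext group over $k'$.
On connected unipotent quasi-algebraic groups, $P \mapsto P^{\ast}$ is a duality preserving dimension.

A \emph{$p$-adic group} is an inverse limit of quasi-algebraic groups of finite exponent.
Finitely generated $\Z_p$-modules are $p$-adic groups; the free ones are called \emph{lattices}.
As $R\sheafhom(\Z_p,\Z_p) = \Z_p$, perfect complexes of $\Z_p$-modules form a full subcategory of $D(k)$.
A \emph{lattice complex} is a complex of lattices in degrees $-1,0$;
on these, $\D$ is the linear dual shifted by one.
A complex is \emph{connected} if it lies in degrees $\le 0$ and its $H^0$ is a connected $p$-adic group.
A sheaf of finite exponent is \emph{exhaustible}
if it is the union of an increasing sequence of $p$-adic groups.

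If $F$ lies in degrees $\le 0$ and $A \subset H^0F$,
the \emph{subcomplex cut out by $A$} is the fiber of $F \to H^0F/A$.
A morphism to $F$ from a complex in degrees $\le 0$ factors through this subcomplex
if and only if it does so on $H^0$, and the factorization is unique.

\begin{Prop} \label{prop: basic}
Let $P$ be a $p$-adic group.
\begin{enumerate}
	\item \label{item: small}
	If $\dim_{\Q_p} P(k)_{\Q} < \infty$, then $p^mP$ is a lattice for large $m$.
	In particular, $P$ has finite exponent if $P(k)_{\Q} = 0$.
	\item \label{item: connected}
	If $F$ is a connected complex, then $F^{\D}$ lies in degrees $\ge 0$.
	If $P$ is connected, then $\sheafext^1(P,\Z_p) = \varprojlim P^{\ast}[p^n]$, which is torsion-free.
	\item \label{item: exhaustible}
	Let $A$ be exhaustible.
	Any morphism $P \to A$ has $p$-adic kernel and exhaustible cokernel,
	and $\Ext^i(A,\Q/\Z) = 0$ for $i \ge 2$.
\end{enumerate}
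\end{Prop}

\begin{proof}
\eqref{item: small}
Choose $\Z_p^r \to P$ whose cokernel $Z$ has $Z(k)$ torsion.
As $Z(k)$ is $p$-adically complete, it has finite exponent by Baire's theorem.
Hence $p^mP$ is a subquotient of $\Z_p^r$ for large $m$, and we increase $m$ to kill its torsion.

\eqref{item: connected}
A connected group has no nonzero morphism to $\Z_p$.
Moreover $R\sheafhom(P,\Z/p^n)$ is the complex $p^n \colon P^{\ast} \to P^{\ast}$ in degrees $1,2$.
Pass to the limit.

\eqref{item: exhaustible}
Write $A = \bigcup A_n$. The morphism factors through some $A_n$, which gives the first claim.
The tower $\Ext^i(A_n,\Q/\Z)$ is zero for $i \ge 2$ and surjective for $i = 1$, which gives the second.
\end{proof}

The next statement is a form of the known duality with finite coefficients.
The $k'$-points of $\bH^i(K,\;\cdot\;)$ are $H^i(K_{k'},\;\cdot\;)$ for the coefficients considered here,
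compatibly with cup products \cite[\S 3]{Suz14}.

\begin{Prop} \label{prop: finite}
Let $G$ be a finite commutative $K$-group scheme of $p$-power order with Cartier dual $G'$.
Then $\bH^0(K,G) = G(K)$, the sheaf $\bH^1(K,G)$ is exhaustible, and $\bH^i(K,G) = 0$ for $i \ge 2$.
Cup product and valuation give an isomorphism
\[
	R\bGamma(K,G') \isomto R\sheafhom(R\bGamma(K,G),\Z).
\]
If $\operatorname{char} K = 0$, then $\bH^1(K,G)$ is quasi-algebraic of dimension $v_K(\# G)$.
\end{Prop}

\begin{proof}
Write $G$ as the kernel of an isogeny $A_1 \to A_2$ of abelian varieties \cite[Thm.\ 3.1.1]{BBM82}.
By \cite[\S 1.1]{Suz14}, the group $\bGamma(K,A_i)$ is the Greenberg transform of the N\'eron model,
$\bH^1(K,A_i) = \bGamma(K,A_i^{\vee})^{\ast}$, and the higher cohomology vanishes.
The transition maps between the Greenberg transforms of finite level have connected kernels.
Hence $\bH^1(K,A_i)[p^n]$ is the union of an increasing sequence of quasi-algebraic groups.
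So $\bH^1(K,G)$ is an extension of such a union by a $p$-adic group, and is exhaustible.
For the other degrees see \cite[\S 3.4]{Suz14}.
The duality theorem of \cite{Suz14} for $A_1$ and $A_2$ gives the stated isomorphism
with $R\bGamma(K,G')$ replaced by its double dual.
This complex is reflexive by the structure just described and \cite[Prop.\ (2.4.1)]{Suz14}.
The last statement is \cite[\S 4.3]{Beg81}.
\end{proof}

Let $J$ be a $p$-divisible group over $K$. Put
\[
	\bC(J) = R\bGamma(K,J)^{\wedge} = R\varprojlim R\bGamma(K,J[p^n])[1], \qquad \bH(J) = H^0\bC(J).
\]
The Weil pairings define $J^{\vee} \otimes^L J = \mathrm{Tor}_1(J^{\vee},J)[1] \to \Gm[1]$.
Cup product, the valuation $R\bGamma(K,\Gm) \to \Z$ and completion give \eqref{eq: cup product}.
This pairing is functorial in $J$, and symmetric in $J, J^{\vee}$ up to sign.

\begin{Prop} \label{prop: C}
The complex $\bC(J)$ lies in degrees $-1,0$, and its $H^{-1}$ is the lattice $T_p(J(K))$.
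The sheaf $\bH = \bH(J)$ has finite torsion subgroup,
$\bH/p^n = \bH^1(K,J[p^n])$, and $\bH = \varprojlim \bH/p^n$.
The image of a $p$-adic group in $\bH$ is a $p$-adic group.
The pairing gives $\bC(J^{\vee}) \isomto \bC(J)^{\D}$.
\end{Prop}

\begin{proof}
The tower $\bH^1(K,J[p^n])$ is surjective because $\bH^2$ vanishes.
The descriptions of the cohomology follow from this and from
$\bC(J) \otimes^L \Z/p^n = R\bGamma(K,J[p^n])[1]$;
the torsion of $\bH$ is $J(K)$ modulo its divisible part.
The kernel of a morphism $P \to \bH$ is the intersection of the kernels of the $P \to \bH/p^n$.
It is therefore $p$-adic if $P$ is, and so is the image.
The last morphism is between derived complete objects,
and it is an isomorphism modulo $p$ by Prop.\ \ref{prop: finite}.
\end{proof}

In particular, a $p$-adic subgroup of $\bH(J)$ is determined by its $k$-points.
The following is an instance of Weil's principle, which underlies \cite{Suz14},
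that homomorphisms can be constructed at the generic point.

\begin{Prop} \label{prop: algebraization}
Let $P$ be a connected $p$-adic group, and let $H$ be $\bH(J)$ or a torsion-free $p$-adic group.
Any family of homomorphisms $u \colon P(k') \to H(k')_{\Q}$, natural in $k'$,
comes from a unique element of $\Hom(P,H)_{\Q}$.
\end{Prop}

\begin{proof}
Let $p^m$ kill the torsion of $H$.
A morphism $P \to H$ that kills $P(k)$ is zero, and uniqueness follows.

The scheme $P$ is affine, integral and perfect.
Let $F$ be its function field and $\xi \in P(\bar F)$ its generic point.
Call a point of $P(k')$ generic if it is the image of $\xi$ under some $\bar F \to k'$.
After enlarging $k'$, every point is a difference of two generic points.
Multiplying $u$ by a power of $p$, we may assume that $u(\xi)$ comes from $H(\bar F)$.
Then for $x \in P(k')$, the element $u(x)$ comes from $H(k'')$ for some extension $k''$.
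The maps $H(k')/p^n \to H(k'')/p^n$ are injective, as $H/p^n$ is exhaustible.
Hence $u(x)$ comes from $H(k')$.
Replacing $u$ by $p^mu$, we obtain natural homomorphisms $u \colon P(k') \to H(k')$.

Modulo $p^n$, the point $u(\xi)$ lies in a $p$-adic subgroup $A \subset H/p^n$.
It is fixed by $\Gal(\bar F/F)$, so it lies in $A(F)$.
For each quasi-algebraic quotient $A_1$ of $A$, it defines a rational map to $A_1$
from a quasi-algebraic quotient of $P$.
This map is generically additive, so it is a homomorphism.
It agrees with $u$ on generic points, hence on all points.
Now pass to the limit over $A_1$ and $n$.
\end{proof}

\section{Admissible objects and local conditions}
\label{sec: admissible}

Suppose first that $K = k((t))$.
Let $\Order_{\E}$ be the $p$-adic completion of $W((t))$,
and put $\E = \Order_{\E}[1/p]$ and $\E^+ = W[[t]][1/p]$,
with $\sigma(t) = t^p$ and $\theta = t\,d/dt$.
An object of $\mathcal{C}_K$ is a finite-dimensional $\E$-space $V$
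with a $\sigma$-linear map $\varphi$ taking bases to bases
and a derivation $\theta$ such that $\theta\varphi = p\varphi\theta$.
The object $\Q_p(1)$ is $\E$ with $\varphi = p^{-1}\sigma$.
A basis defines a norm on $V$.
Since $V = \bigoplus_{i=0}^{p-1} t^i\varphi(V)$, we can define $\psi(\sum t^i\varphi(x_i)) = x_0$.
Then $\psi\varphi = 1$ and $\psi\theta = p\theta\psi$.

Every $V$ has a slope filtration \cite[Prop.\ 5.10]{Ked04a}, and $V \mapsto V^{\flat}$ is exact.
If all slopes are $>0$, then $\|\varphi^n\| \to 0$.
If all slopes are less than an integer $s$, then $\|(p^s\psi)^n\| \to 0$,
because $\psi^n$ maps the $\Order_{\E}$-span of $\varphi^n(A)$ into $A$ for any $\Order_{\E}$-lattice $A$.

A \emph{log lattice} in $V$ is a $\theta$-stable $\E^+$-submodule $V^+$ spanned by a basis of $V$
in which the matrix of $\varphi$ is invertible over $\E^+$.
For $U = V$ or $tV^+$, define complexes $S_{\varphi}(U)$ and $S_{\psi}(U)$,
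both of the form $U \to U^2 \to U$ in degrees $0,1,2$, by
\begin{align*}
	d^0_{\varphi}x &= ((\varphi-1)x, \theta x), & d^1_{\varphi}(a,b) &= \theta a - (p\varphi-1)b, \\
	d^0_{\psi}x &= ((1-\psi)x, \theta x), & d^1_{\psi}(a,b) &= \theta a - (1-p^{-1}\psi)b.
\end{align*}
We have $H^i(S_{\varphi}(V)) = H^i(V)$ for $i = 0,1$:
a cocycle $(a,b)$ gives the extension $V \oplus \E e$ with $\varphi e = e+a$ and $\theta e = b$.
The passage to $\psi$ imitates the theory of $(\varphi,\Gamma)$-modules \cite{Her98}.

\begin{Prop} \label{prop: psi}
The maps $x \mapsto x$, $(a,b) \mapsto (\psi a,b)$, $c \mapsto p^{-1}\psi c$
form a quasi-isomorphism $S_{\varphi}(U) \to S_{\psi}(U)$.
\end{Prop}

\begin{proof}
They form a surjection of complexes whose kernel is $\theta \colon U^{\psi=0} \to U^{\psi=0}$.
Here $U^{\psi=0}$ is the sum over $0<i<p$ of $t^i\varphi(V)$, respectively $t^i\varphi(V^+)$,
and $\theta(t^i\varphi x) = t^i\varphi((i+p\theta)x)$.
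Since $\theta\varphi^n = p^n\varphi^n\theta$, the image of a basis under $\varphi^n$
spans a $\theta$-stable $\Order_{\E}$-lattice for large $n$.
So $i+p\theta$ is inverted by a geometric series, on $V$ and on its closed subspace $V^+$.
\end{proof}

Now let $K$ have either characteristic.

\begin{Prop} \label{prop: flat part}
The functor $J \mapsto V(J)$ is an exact equivalence, compatible with duals,
from $p$-divisible groups over $K$ up to isogeny to the objects $V \in \mathcal{C}_K$ with $V = V^{\flat}$.
If $V(J) \cong V^{\flat}$, then naturally $H^i(V) \cong H^i(K,T_pJ)_{\Q}$ for $i=0,1$.
\end{Prop}

\begin{proof}
Only characteristic $p$ needs comment.
There $p$-divisible groups are equivalent to Dieudonn\'e crystals \cite[Main Thm.\ 1]{dJ95},
compatibly with duals \cite[\S 5.3]{BBM82}.
An object with slopes in $[-1,0]$ comes from such a crystal, as in \cite[\S 2.6]{Kat79}.
Indeed, write $\Phi A$ for the span of $\varphi(A)$, take a $\theta$-stable $\Order_{\E}$-lattice $A$,
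and put $A_1 = \sum_{n \ge 0} p^n\Phi^nA$ and $A_2 = \bigcap_{n \ge 0} \Phi^nA_1$.
These are $\theta$-stable $\Order_{\E}$-lattices, and $p\Phi A_2 \subset A_2 \subset \Phi A_2$.

The group $H^1(K,T_pJ)$ classifies extensions of $\Q_p/\Z_p$ by $J$,
so $H^i(K,T_pJ)_{\Q} = H^i(V^{\flat})$.
Finally, $S_{\varphi}(V)$ is acyclic if all slopes are $>0$, since $\varphi-1$ and $p\varphi-1$ are bijective.
Likewise $S_{\psi}(V)$ is acyclic if all slopes are $<-1$.
(This vanishing is the local form of a result in \cite[\S 3]{DK17}.)
Hence $H^i(V) = H^i(V^{\flat})$.
\end{proof}

We may thus write $\bC(V)$ and $\bH(V)$, up to isogeny, for any $V \in \mathcal{C}_K$.
Short exact sequences give distinguished triangles, and functorially in $V$ we have
\begin{equation} \label{eq: rational duality}
	H^1(V^{\vee}) = \Ext^1(\bC(V),\Z_p)_{\Q}.
\end{equation}

We recall the structure of admissible objects.
They form a full subcategory of $\mathcal{C}_K$ (by \cite[Thm.\ 5.1]{Ked04b} in characteristic $p$),
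stable under kernels, cokernels, tensor products and duals.
By the monodromy theorems \cite{And02}, \cite{Ked04a}, \cite{Meb02}, \cite{Ber02},
they are the potentially semistable objects.
There is an exact faithful tensor functor $D = D_{\mathrm{pst}}$
to finite-dimensional $(\varphi,N)$-modules over $K_0$
with an action of $G_K$ through a finite quotient \cite{Fon94}, \cite{Mar08}.
It commutes with passage to $K_{k'}$, and $V$ is semistable if and only if $G_K$ acts trivially.

In characteristic $p$, an object is semistable if and only if it has a log lattice.
In that case $V^+$ is unique and functorial, and $D(V) = V^+/tV^+$ with $N = \pm\theta$.
Indeed, $V^+$ is the intersection, over the Robba ring, of the overconvergent model of $V$
with the module generated over the open unit disc by the generalized kernel of $\theta$.
This is a log lattice by \cite[Prop.\ 6.5]{Ked04a}, and every log lattice has this form by Dwork's trick.
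The functor $V \mapsto V^+$ is exact:
the Fitting ideals of the cokernel of a morphism of log lattices
are generated by their images under $\sigma$, so they are $0$ or $\E^+$.

For admissible $V$, let $\Lambda^0(V)$ and $\Lambda^1(V)$ be the kernel and cokernel of
\[
	N \colon D(V)^{G_K,\varphi=1} \to D(V)^{G_K,p\varphi=1}.
\]
By the Dieudonn\'e--Manin theorem, they are finite-dimensional over $\Q_p$,
they form a $\delta$-functor, and
\begin{equation} \label{eq: Lambda duality}
	\dim \Lambda^1(V) = \dim \Lambda^0(V^{\vee}).
\end{equation}

\begin{Def} \label{def: local conditions}
Let $V$ be admissible.
Let $H^1_g(V) \subset H^1(V)$ consist of the admissible extensions $0 \to V \to E \to \Q_p \to 0$.
Let $B(V)$ be the $\Q_p$-space of isomorphism classes of pairs $(E,e)$,
where $E$ is such an extension and $e \in \Lambda^0(E)$ lifts $1$.
Let $H^1_f(V)$ be the image of $B(V) \to H^1_g(V)$.
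\end{Def}

The definitions give an exact sequence
\begin{equation} \label{eq: five terms}
	0 \to H^0(V) \to \Lambda^0(V) \to B(V) \to H^1_g(V) \to \Lambda^1(V).
\end{equation}
Pairs have no automorphisms, so $B(V) = B(V_L)^{\Gal(L/K)}$ for $L/K$ finite Galois.

In characteristic zero, a pair is the same as a $G_K$-invariant element of
$(V \otimes B_{\mathrm{cris}}^{\varphi=1})/V = V \otimes B_{\mathrm{dR}}/B_{\mathrm{dR}}^+$.
Hence
\begin{equation} \label{eq: tangent space}
	B(V) = D_{\mathrm{dR}}(V)/\mathrm{Fil}^0,
\end{equation}
and $B(V) \to H^1(V)$ is the exponential of \cite[\S 3]{BK90}.
Its image $H^1_e$ equals the usual $H^1_f$,
because $1-\varphi$ is surjective on $D_{\mathrm{cris}}(V)$ when $k$ is algebraically closed.

Call an admissible $V$ \emph{good} if $D(V)^{\varphi=1,N=0} = 0$.
Then $H^0(V) = \Lambda^0(V) = 0$.
Goodness is preserved by direct sums, admissible subobjects,
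finite separable extensions of $K$ and passage to $K_{k'}$.

\begin{Prop} \label{prop: good cover}
Every admissible $V$ is a quotient of a good object.
\end{Prop}

\begin{proof}
Let $E$ be the Kummer extension of $\Q_p$ by $\Q_p(1)$ attached to a prime element.
Then $\tilde V = V \otimes \mathrm{Sym}^nE$ surjects onto $V$.
The module $D(\mathrm{Sym}^nE)$ has a basis $e_i = N^ie_0$, $0 \le i \le n$, with $\varphi e_i = p^{-i}e_i$.
If $\sum x_i \otimes e_i$ is killed by $N$ and fixed by $\varphi$,
then $x_{i-1} = -Nx_i$ and $\varphi x_n = p^nx_n$.
So it is zero once $n$ exceeds the slopes of $D(V)$.
\end{proof}

\section{An estimate for log lattices}
\label{sec: log lattices}

In this section we consider the following situation.

\begin{Sit} \label{sit: log}
We have $K = k((t))$, and $V$ is semistable of rank $r$.
A basis of $V^+$ is fixed. The object $V' = V^{\vee}$ has the dual basis and log lattice $V'^+$.
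We write $I$ and $I'$ for the unit balls of $V/V^+$ and $V'/V'^+$.
\end{Sit}

\begin{Prop} \label{prop: estimate}
There is a constant $c$ such that $\|z\| \le c\|d^0_{\varphi}z\|$ for all $z \in V/V^+$.
\end{Prop}

\begin{proof}
First, $d^0_{\varphi}$ is injective on $V/V^+$.
Indeed, let $z \in V$ with $d^0_{\varphi}z \in (V^+)^2$.
This cocycle defines an extension with log lattice $V^+ \oplus \E^+e$, which is split by $1 \mapsto e-z$.
Log lattices are functorial, so $z \in V^+$.
(This is where full faithfulness is essential.)

Second, let $\Sigma$ be a bounded subset of any $F$-isocrystal with a basis. Put
\[
	\rho(\Sigma) = \lim_{n \to \infty} \sup_{x \in \Sigma} \|x_{<-n}\|,
\]
where $x_{<-n}$ keeps only the terms $t^i$ with $i<-n$ in the coordinates of $x$.
We have $\rho(u\Sigma) \le \|u\|\rho(\Sigma)$ if $u$ is linear, $\sigma^n$-linear or a power of $\psi$,
and hence if $u$ is a norm convergent sum of such maps.
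We claim that
\begin{equation} \label{eq: rho}
	\rho(\Sigma) \le c_1\,\rho((\varphi-1)\Sigma)
\end{equation}
with $c_1$ independent of $\Sigma$.
The claim does not depend on the basis.
It passes to extensions: with $\varphi$ in block triangular form,
bound the quotient coordinates first and then the others.
So we may assume that there is one slope.
If it is positive or negative, then $\varphi-1$ has the left inverse
$-\sum_{n \ge 0}\varphi^n$ or $\sum_{n \ge 1}\psi^n$, respectively.
If it is zero, choose the basis so that $\varphi$ has an invertible matrix over $\Order_{\E}$.
We may assume $\rho(\Sigma) = 1$.
Replacing each $x$ by $x_{<-n}$ changes neither side, so we may also assume that $\Sigma$ is in the unit ball.
Then the elements of $\Sigma$ have unbounded pole orders modulo $p$.
Modulo $p$, the map $\varphi$ multiplies pole orders by $p$ up to a bounded error.
Hence $\rho((\varphi-1)\Sigma) = 1$, which proves \eqref{eq: rho}.

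Finally, choose $s$ with $p^sd^0_{\varphi}I \subset I^2$, and put
$\Sigma_n = \{z \in I \mid p^sd^0_{\varphi}z \in p^nI^2\}$.
Filter $I/p^j$ by pole order.
It becomes the group of $k$-points of a union of quasi-algebraic groups,
on which $p^sd^0_{\varphi}$ is algebraic.
By \eqref{eq: rho}, for fixed $j$ and large $n$ the image of $\Sigma_n$ in $I/p^j$ has bounded pole order.
Its Zariski closure is then a quasi-algebraic group.
These closures decrease with $n$, so they stabilize at some $G_j$.
The maps $G_{j+1} \to G_j$ have dense image and are therefore surjective,
and $p^sd^0_{\varphi}$ kills $G_j$.
Thus $\varprojlim G_j(k) \subset I$ is killed by $d^0_{\varphi}$, so it is zero.
Hence $G_1 = 0$, that is, $\Sigma_n \subset pI$ for some $n$. This is the assertion.
\end{proof}

For $x \in V$ and $z \in V'$, let $[x,z] \in K_0$ be the constant term of their pairing in $\E$. Then
\begin{equation} \label{eq: adjunction}
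	[\theta x,z] = -[x,\theta z], \qquad \sigma[p^{-1}\psi x,z] = [x,\varphi z].
\end{equation}
These formulas hold for any $F$-isocrystal and its dual.

Let $\bM$ be the product of copies of $\bW$ with $\bM(k') = (tW(k')[[t]])^r \subset tV_{k'}^+$.
Pull back $0 \to \Z_p \to \bW \xrightarrow{\sigma-1} \bW \to 0$ along the maps $[\;\cdot\;,z]$.
By Serre's computation of $\pi_1(\bW)$ \cite[\S 8]{Ser60}, this gives isomorphisms
\[
	I' \cong \Ext^1(\bM,\Z_p), \qquad I' \otimes \Q/\Z \cong \Ext^1(\bM,\Q/\Z).
\]
We identify $\Ext^1(\bM^2,\Z_p)$ with $I'^2$ in the same way, using the maps
\[
	\lambda_{(a',b')}(a,b) = [b,a']-[a,b'].
\]
Two maps $f$ and $\sigma f$ give the same extension class.
So by \eqref{eq: adjunction}, \emph{pullback by $d^1_{\psi}$ is the map
$d^0_{\varphi} \colon V'/V'^+ \to (V'/V'^+)^2$}.

Choose $s$ such that $p^sd^0_{\psi}$ and $\delta = p^sd^1_{\psi}$
define morphisms $\bM \to \bM^2 \to \bM$. Put $\bZ = (\Ker\delta)_0$.

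\begin{Prop} \label{prop: cocycles}
The groups $\Coker\delta$ and $\pi_0(\Ker\delta)$ have finite exponent.
Hence $0 \to \bZ \to \bM^2 \to \bM \to 0$ is exact up to isogeny,
and $H^2(S_{\psi}(tV^+)) = 0$.
\end{Prop}

\begin{proof}
By Prop.\ \ref{prop: estimate} for $V'$, the kernel $R$ of
$\delta^{\ast} \colon \Ext^1(\bM,\Q/\Z) \to \Ext^1(\bM^2,\Q/\Z)$ is killed by some $p^m$.

Let $Y$ be a quasi-algebraic quotient of $\Coker\delta$.
The surjection $\bM \to Y$ factors through a finite product of truncated Witt groups,
so its kernel has finite $\pi_0$.
Hence $Y^{\ast}(k) \to R$ has finite kernel.
As $Y^{\ast}$ is connected, it is killed by $p^m$, and so is $Y$.
Thus $p^m$ kills $\Coker\delta$.

Next, $\pi_0(\Ker\delta)^{\PD}$ is the kernel of $\Ext^1(\Image\delta,\Q/\Z) \to \Ext^1(\bM^2,\Q/\Z)$.
Since $\Ext^1(\bM,\Q/\Z)$ surjects onto $\Ext^1(\Image\delta,\Q/\Z)$, this kernel is a quotient of $R$.
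\end{proof}

\section{The exponential morphism}
\label{sec: exponential}

From now on $K$ again has either characteristic.

\begin{Prop} \label{prop: B}
For admissible $V$, there is a connected torsion-free $p$-adic group $\bB(V)$
with $\bB(V)(k')_{\Q} = B(V_{k'})$ naturally in $k'$.
Up to isogeny, it is unique, it is an exact functor of $V$,
and the maps $B(V_{k'}) \to H^1(V_{k'})$ come from a functorial morphism $\bB(V) \to \bH(V)$.
\end{Prop}

\begin{proof}
By Prop.\ \ref{prop: algebraization} and Prop.\ \ref{prop: basic} \eqref{item: small},
it suffices to prove that $\bB(V)$ exists and that $B$ is exact.
In characteristic zero, \eqref{eq: tangent space} shows that $B$ is exact
and that we can take $\bB(V) = \bW^n$ with $n = \dim_{K_0}B(V)$.

In characteristic $p$, let $V$ first be semistable.
For a pair $(E,e)$, the finite image of $G_K$ acts unipotently on $D(E)$, so $E$ is semistable.
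The vector $e \in E^+/tE^+$ has a lift to $E^+$ mapping to $1 \in \E^+$, unique modulo $tV^+$.
Applying $d^0_{\varphi}$ to this lift, we obtain
\[
	B(V) = H^1(S_{\varphi}(tV^+)) = H^1(S_{\psi}(tV^+)).
\]
The $H^0$ of these complexes vanishes, as $\varphi(t^nV^+) \subset t^{pn}V^+$.
Their $H^2$ vanishes by Prop.\ \ref{prop: cocycles}. So $B$ is exact on semistable objects.

The connected group $P = \bZ/p^sd^0_{\psi}\bM$ satisfies $P(k')_{\Q} = B(V_{k'})$.
Prop.\ \ref{prop: algebraization} gives a morphism $P \to \bH(J)$, where $V(J) \cong V^{\flat}$,
inducing a $p$-power multiple of $B(V) \to H^1(V)$.
Prop.\ \ref{prop: basic} \eqref{item: small} applies to its kernel, by \eqref{eq: five terms}.
Since $\bH(J)$ has finite torsion, $p^mP$ is torsion-free for large $m$.
We take $\bB(V) = P/P[p^m]$.

In general, let $V$ become semistable over a finite Galois extension $L$.
By Prop.\ \ref{prop: algebraization}, $\Gal(L/K)$ acts on $\bB(V_L)$ up to isogeny.
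Let $\bB(V)$ be the image of a $p$-power multiple of $\sum_{g \in \Gal(L/K)}g$.
Exactness of $B$ follows by taking invariants.
\end{proof}

\begin{Prop} \label{prop: epsilon}
Up to isogeny, the morphisms $\bB(V) \to \bH(V)$ lift uniquely
to morphisms $\epsilon_V \colon \bB(V) \to \bC(V)$ that are functorial in $V$.
\end{Prop}

\begin{proof}
If $V$ is good, then $\bC(V) = \bH(V)$ and there is no choice.
In general, take $0 \to V_1 \to \tilde V \to V \to 0$ with $\tilde V$, and hence $V_1$, good.
The composite $\bB(\tilde V) \to \bC(\tilde V) \to \bC(V)$ vanishes on $\bB(V_1)$,
so it factors through a morphism $\epsilon_V$ on $\bB(V)$.

For any $V_2$ we have $\Hom(\bB(V_1)[1],\bC(V_2)) = 0$,
since $\bB(V_1)$ is connected and $H^{-1}\bC(V_2)$ is a lattice.
So a morphism $\bB(V) \to \bC(V_2)$ is determined by its pullback to $\bB(\tilde V)$.
Given $V \to V_2$ and a good cover $\tilde V_2 \to V_2$,
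the fiber product $\tilde V \times_{V_2} \tilde V_2$ is a good cover of $V$
mapping to both $\tilde V$ and $\tilde V_2$.
Pulling back to it proves functoriality and independence of the cover.
\end{proof}

By construction, $\bB(V)$ and $\epsilon_V$ commute with passage to $K_{k'}$.

\section{Orthogonality}
\label{sec: orthogonality}

Let $V$ be admissible and $V' = V^{\vee}$. By \eqref{eq: rational duality}, we have a map
\[
	\epsilon_V^{\ast} \colon H^1(V') \to \Ext^1(\bB(V),\Z_p)_{\Q}.
\]
We show that its kernel is $H^1_g(V')$.
For $y \in H^1(V')$, we denote the corresponding extension and its dual by
\[
	0 \to V' \to E' \to \Q_p \to 0, \qquad 0 \to \Q_p(1) \to E \to V \to 0.
\]
The class $y$ dies in $H^1(E')$.
By the functoriality of \eqref{eq: rational duality}, its pullback to $\bC(E)$ is zero.

\begin{Prop} \label{prop: isotropy}
If $y \in H^1_g(V')$, then $\epsilon_V^{\ast}y = 0$.
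\end{Prop}

\begin{proof}
The object $E$ is admissible, so $\epsilon_V^{\ast}y$ dies on $\bB(E)$ by Prop.\ \ref{prop: epsilon}.
By the exactness of $\bB$, it comes from $\Hom(\bB(\Q_p(1)),\Z_p)_{\Q}$, which is zero by connectedness.
\end{proof}

\begin{Prop} \label{prop: mixed}
Suppose that $\operatorname{char} K = 0$ and $V$ is good.
If $\epsilon_V^{\ast}y = 0$, then $y \in H^1_g(V')$.
\end{Prop}

\begin{proof}
Say that a $p$-adic group $P$ has finite size if $P/p$ and $P[p]$ are quasi-algebraic,
and then put $d(P) = \dim P/p-\dim P[p]$.
By the snake lemma, finite size satisfies two out of three in short exact sequences, and $d$ is additive.
For such $P$, the subgroups $P[p] \cap p^nP$ decrease to zero inside a quasi-algebraic group,
so they vanish for large $n$.
Thus the torsion of $P$ is quasi-algebraic, with $d = 0$.
It follows that a connected $P$ with $d(P) = 0$ has finite exponent.

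Choose $J$ with $V(J) = V$, and put $\bH = \bH(J)$, $\bH' = \bH(J^{\vee})$ and $e = v_K(p)$.
Then $d(\bH) = e\dim V$ by Prop.\ \ref{prop: finite}.
As $V$ is good, a multiple of $\epsilon_V$ embeds $\bB(V)$ in $\bH$.
Let $Q$ be $\bH/\bB(V)$ modulo torsion. Then
\[
	d(Q) = e(\dim V-\dim_K B(V)) = e\dim_K B(V') = d(\bB(V')),
\]
since $B(V')$ is dual to $\mathrm{Fil}^0D_{\mathrm{dR}}(V)$.

We have $R\sheafhom(Q,\Z/p^n) = R\sheafhom(Q/p^n,\Q/\Z)$.
Therefore $O = \sheafext^1(Q,\Z_p) = \varprojlim (Q/p^n)^{\ast}$ is a connected $p$-adic group
with $O/p = (Q/p)^{\ast}$ and $O[p]$ finite. So $d(O) = d(Q)$.
The kernel of $\bH \to Q$ has no nonzero morphism to $\Z_p$.
Hence $O$ embeds in $\sheafext^1(\bH,\Z_p) = \bH'$, and $O(k)_{\Q} = \Ker\epsilon_V^{\ast}$.

By Prop.\ \ref{prop: isotropy} and Prop.\ \ref{prop: basic} \eqref{item: small},
a $p$-power multiple of $\bB(V') \to \bH'$ lands in $O$.
Its kernel is a lattice, by \eqref{eq: five terms} and Prop.\ \ref{prop: basic} \eqref{item: small}.
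So its cokernel in $O$ is connected with $d = 0$, and has finite exponent.
Thus $\Ker\epsilon_V^{\ast} = H^1_f(V') \subset H^1_g(V')$.
\end{proof}

\begin{Prop} \label{prop: equal}
Suppose that $\operatorname{char} K = p$ and $V$ is good.
If $\epsilon_V^{\ast}y = 0$, then $y \in H^1_g(V')$.
\end{Prop}

\begin{proof}
Let $L/K$ be finite Galois.
The class $\epsilon_{V_L}^{\ast}y_L$ is Galois invariant.
Its restriction to the invariant summand $\bB(V)$ of $\bB(V_L)$ is $[L:K]\epsilon_V^{\ast}y = 0$,
so it is zero.
Admissibility can be tested over $L$.
Hence we may assume that we are in Situation \ref{sit: log}, and that $y \ne 0$.
Write $E' = V' \oplus \E e$ with $\varphi e = e+a'$ and $\theta e = b'$.

Up to isogeny we have an exact sequence
\[
	0 \to \bH(\Q_p(1)) \to \bH(E) \to \bH(V) \to 0.
\]
Through the valuation, $\bH(\mu_{p^{\infty}})$ is an extension of $\Z_p$
by the connected group $\mathbf{U}^1$ of principal units.
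The class $y \in \Ext^1(\bH(V),\Z_p)_{\Q}$ is nonzero and dies on $\bH(E)$.
So it is a nonzero multiple of the class of $\bH(E)/\mathbf{U}^1$.
Since $\epsilon_V^{\ast}y = 0$, the morphism $\epsilon_V$ lifts up to isogeny to
$\ell \colon \bB(V) \to \bH(E)/\mathbf{U}^1$.

Let $(a,b) \in \bZ(k')$. It is a cocycle in $S_{\psi}(V_{k'})$.
Choose a cocycle $(\tilde a,\tilde b)$ in $S_{\psi}(E_{k'})$ that lifts $(a,b)$
and whose class lifts $\ell(a,b)$.
This is possible because coboundaries lift. Put
\[
	h(a,b) = [\tilde b,e]+[a,b'] \in W(k')_{\Q}.
\]
We check that this is well defined.
As $H^0(V_{k'}) = 0$, two choices differ by a cocycle $(f,g)$ of $S_{\psi}(\Q_p(1)_{k'})$
whose class lies in $\mathbf{U}^1(k')_{\Q}$.
They give values of $h$ that differ by the constant term $g_0$ of $g$.
Now $g_0$ is fixed by $\sigma$ for every cocycle $(f,g)$ of this complex, and is zero for coboundaries.
So it defines natural maps $H^1(\Q_p(1)_{k'}) \to \Q_p$.
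These vanish on the connected group $\mathbf{U}^1$ by Prop.\ \ref{prop: algebraization}.

Thus $h$ is well defined, additive and natural in $k'$.
By Prop.\ \ref{prop: algebraization}, it belongs to $\Hom(\bZ,\bW)_{\Q}$.
Pair the relation $\theta\tilde a-\tilde b+p^{-1}\psi\tilde b = 0$ with $e$.
By \eqref{eq: adjunction}, we get
\[
	-[a,b']-[\tilde b,e]+\sigma^{-1}\bigl([\tilde b,e]+[b,a']\bigr) = 0,
\]
that is, $(\sigma-1)h = \lambda_{(a',b')}$ on $\bZ$.
So the class of $(a',b')$ in $(V'/V'^+)^2 = \Ext^1(\bM^2,\Z_p)_{\Q}$ dies on $\bZ$.
By Prop.\ \ref{prop: cocycles}, it is a pullback by $d^1_{\psi}$.
This means that $(a',b')-d^0_{\varphi}z \in (V'^+)^2$ for some $z \in V'$.
Then $V'^+ \oplus \E^+(e-z)$ is a log lattice in $E'$, so $E'$ is admissible.
\end{proof}

\begin{Prop} \label{prop: orthogonality}
For every admissible $V$, the kernel of $\epsilon_V^{\ast}$ is $H^1_g(V')$.
\end{Prop}

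\begin{proof}
One inclusion is Prop.\ \ref{prop: isotropy}.
Suppose $\epsilon_V^{\ast}y = 0$, and let $\tilde V \to V$ be a good cover with kernel $V_1$.
By Prop.\ \ref{prop: epsilon}, \ref{prop: mixed} and \ref{prop: equal},
the image of $y$ in $H^1(\tilde V^{\vee})$ lies in $H^1_g$.
So $E \times_V \tilde V$ is admissible. Its quotient by the admissible subobject $V_1$ is $E$.
\end{proof}

\section{N\'eron complexes and perfectness of the pairing}
\label{sec: duality}

\begin{Sit}
We fix a $p$-adic motive $M = (V_{-2} \subset V_{-1} \subset V, J)$
and write $\bC = \bC(J)$, $\bH = \bH(J)$, $\bB = \bB(V)$.
We fix a morphism $\epsilon \colon \bB \to \bC$ in $D(k)$ representing a $p$-power multiple of $\epsilon_V$.
Primes denote the corresponding objects for $M^{\vee}$.
\end{Sit}

We first ignore the filtration and construct a lattice complex $\bL$,
which plays the role that the cohomology of inertia plays for $l \ne p$.

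\begin{Prop} \label{prop: Hg}
There is a unique $p$-adic subgroup $\bH_g \subset \bH$
whose group of $k$-points is the inverse image of $H^1_g(V)$.
We have $\Ext^2(\bH/\bH_g,\Z_p) = 0$.
\end{Prop}

\begin{proof}
Let $A \subset \bH(k)$ be this inverse image.
By Prop.\ \ref{prop: orthogonality} for $V^{\vee}$ and Prop.\ \ref{prop: basic} \eqref{item: connected},
it is the kernel of $\bH(k) \to \Ext^1(\bB',\Z_p)$.
So it is closed in $\bH(k)$ and derived $p$-complete.
By \eqref{eq: five terms}, there is a morphism $\bB \oplus \Z_p^r \to \bH$ extending $H^0\epsilon$
whose image $P$ satisfies $P(k)_{\Q} = H^1_g(V)$.
The group $A/P(k)$ is torsion and derived complete, so it is killed by some $p^m$ \cite{Bha19}.

For $n \ge m$, let $P_n \subset \bH$ be the inverse image of $P$ under $p^n$.
It is an extension of $\Ker(P \to \bH/p^n)$ by the finite group $\bH[p^n]$.
So it is a $p$-adic group, and $P_n(k) = A$.
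Hence $\bH_g = P_n$ is independent of $n$, and $Q = \bH/\bH_g$ is torsion-free.

The sheaf $Q/p$ is exhaustible.
So $R\Hom(Q,\Z/p) = R\Hom(Q/p,\Q/\Z)$ lies in degrees $\le 1$
by Prop.\ \ref{prop: basic} \eqref{item: exhaustible}.
By derived Nakayama's lemma, so does $R\Hom(Q,\Z_p)$.
\end{proof}

\begin{Def}
Let $\bN_g$ be the subcomplex of $\bC$ cut out by $\bH_g$; the morphism $\epsilon$ factors through it.
Let $\bX$ be the subcomplex of $\tau_{\le 0}\bN_g^{\D}$ cut out by the kernel of
\[
	\epsilon^{\ast} \colon \sheafext^1(\bN_g,\Z_p) \to \sheafext^1(\bB,\Z_p).
\]
Put $\bL = \bX^{\D}$, and let $\bN_g \to \bL$ be the transpose of $\bX \to \bN_g^{\D}$.
\end{Def}

The sheaf $\sheafext^1(\bB,\Z_p)$ is torsion-free.
Hence $\bX$ and $\bL$ are independent of the choices of $\bB$ and $\epsilon$, and are functorial in $(V,J)$.

\begin{Prop} \label{prop: surjectivity}
The morphism $\bN_g' \to \bN_g^{\D}$ given by the pairing factors uniquely through a morphism
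$u \colon \bN_g' \to \bX$.
The maps $\bH'(k) \to \Ext^1(\bN_g,\Z_p)$ and $\bH_g'(k) \to (H^0\bX)(k)$ are surjective.
\end{Prop}

\begin{proof}
We must show that $\bH_g' \to \sheafext^1(\bB,\Z_p) = \varprojlim \bB^{\ast}[p^n]$ is zero.
The target is torsion-free, so it suffices to check this on the group $\bB' \oplus \Z_p^{r'}$
used to construct $\bH_g'$.
On the generators of $\Z_p^{r'}$, it is Prop.\ \ref{prop: isotropy}.
A morphism from $\bB'$ to an ind-algebraic group is zero if it kills a geometric generic point.
For such a point in $\bB'(k')$, apply Prop.\ \ref{prop: isotropy} over $K_{k'}$.

The group $\bH'(k) = \Ext^1(\bC,\Z_p)$ surjects onto $\Ext^1(\bN_g,\Z_p)$ by Prop.\ \ref{prop: Hg}.
A preimage of an element of $(H^0\bX)(k)$ is killed by $\epsilon^{\ast}$.
So it lies in $\bH_g'(k)$ by Prop.\ \ref{prop: orthogonality}.
\end{proof}

\begin{Prop} \label{prop: L}
The complexes $\bX$ and $\bL$ are lattice complexes, and the fiber of $\bN_g \to \bL$ is connected.
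We have
\[
	\rk H^{-1}\bL = \dim \Lambda^0(V), \qquad (H^0\bL)_{\Q} = H^1_g(V)/H^1_f(V).
\]
\end{Prop}

\begin{proof}
Let $Z$ be a cone of $\bB \to \bN_g$, so that $\bX = \tau_{\le 0}Z^{\D}$.
Apply \eqref{eq: five terms} and Prop.\ \ref{prop: basic} \eqref{item: small}
to the kernel and cokernel of $\bB \to \bH_g$.
We find that $H^{-1}Z$ is a lattice of rank $\dim\Lambda^0(V)$,
and that $H^0Z$ is the sum of a lattice and a $p$-adic group $R$ of finite exponent.
We have $R^{\D} = R\sheafhom(R,\Q/\Z)$.
So $H^{-1}\bX$ is a lattice, and there is an exact sequence
\[
	0 \to \pi_0(R)^{\PD} \to H^0\bX \to \sheafhom(H^{-1}Z,\Z_p) \to R^{\ast}.
\]
As $R^{\ast}$ is ind-algebraic of finite exponent,
$H^0\bX$ is the sum of $\pi_0(R)^{\PD}$ and a lattice of rank $\dim\Lambda^0(V)$.
By Prop.\ \ref{prop: surjectivity}, the proalgebraic group $\bH_g'$
maps onto the discrete torsion group $\pi_0(R)^{\PD}$.
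Such a morphism has finite image, so $\pi_0(R)$ is finite.
Thus $\bX$ and $\bL$ are lattice complexes, and $H^{-1}\bL$ has the stated rank.

Let $F$ be the fiber of $\bN_g \to \bL$. It lies in degrees $\le 1$, with $p$-adic groups as cohomology.
Its dual $F^{\D}$ is the cone of $\bX \to \bN_g^{\D}$.
This lies in degrees $\ge 0$, and its $H^0$ embeds in the torsion-free sheaf $\sheafext^1(\bB,\Z_p)$.
Hence $R\sheafhom(F,\Z/p)$ lies in degrees $\ge 1$.
It follows first that the finitely generated module $H^1F$ is zero, and then that $H^0F$ is connected.
In particular $H^0\bL = \pi_0(\bH_g)$.
The last formula follows, since the quotient of $(\bH_g)_0$ by the image of $\bB$ lies in $R$.
\end{proof}

\begin{Prop} \label{prop: uniqueness}
Let $F \to P$ and $F' \to P'$ be morphisms to lattice complexes with connected fibers.
Then $\Hom(P',P^{\D}) \to \Hom(F',F^{\D})$ is injective.
If $f \colon F' \to F^{\D}$ comes from an isomorphism $P' \isomto P^{\D}$,
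then $P'$ is identified, as an object under $F'$,
with the subcomplex of $\tau_{\le 0}F^{\D}$ cut out by the image of $H^0f$.
\end{Prop}

\begin{proof}
Let $F_0$ and $F_0'$ be the fibers.
We have $\Hom(F_0'[1],P^{\D}) = \Hom(H^0F_0',H^{-1}P^{\D}) = 0$.
We also have $\Hom(F',F_0^{\D}[-1]) = 0$, as $F_0^{\D}$ lies in degrees $\ge 0$.
This gives the injectivity.
For the second statement, $H^0F' \to H^0P'$ is surjective,
while $P^{\D} \to F^{\D}$ is an isomorphism in negative degrees and is injective on $H^0$.
\end{proof}

\begin{Prop} \label{prop: duality for L}
The pairing $\bN_g' \to \bN_g^{\D}$ comes from a unique morphism $\eta \colon \bL' \to \bL^{\D}$.
It is functorial in $(V,J)$, and it is an isomorphism.
\end{Prop}

\begin{proof}
The composite $\bB' \to \bN_g' \to \bN_g^{\D}$ is zero,
by Prop.\ \ref{prop: surjectivity} for $M^{\vee}$ and transposition.
Hence $u\epsilon' = 0$.
So the transpose $\bL \to \bN_g'^{\D}$ of $u$ factors through $\bX' = \bL'^{\D}$.
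Transposing back, we see that $u$ factors through a morphism $\eta \colon \bL' \to \bX = \bL^{\D}$.
By Prop.\ \ref{prop: uniqueness}, $\eta$ is unique and functorial, and $\eta' = \pm\eta^{\D}$.

Let $Y$ be the cone of $\eta$, a perfect complex of $\Z_p$-modules.
By Prop.\ \ref{prop: surjectivity}, $H^0\eta$ is surjective, so $Y$ lies in degrees $\le -1$.
The same holds for the cone of $\eta'$, which is $R\Hom(Y,\Z_p)[2]$.
Hence $Y = \Z_p^n[1]$ for some $n \ge 0$.
Euler characteristics give
\[
	n = (\rk H^0\bL-\rk H^{-1}\bL')+(\rk H^0\bL'-\rk H^{-1}\bL).
\]
By Prop.\ \ref{prop: L}, \eqref{eq: five terms} and \eqref{eq: Lambda duality}, we have
\[
	\rk H^0\bL \le \dim\Lambda^1(V) = \dim\Lambda^0(V^{\vee}) = \rk H^{-1}\bL',
\]
and symmetrically. So $n = 0$.
\end{proof}

Now we use the filtration. Up to isogeny, $\bL$ is a functor $\bL(V)$ of $V$ alone.

\begin{Def} \label{def: Neron}
Let $\alpha \subset H^{-1}\bL$ be the saturated sublattice
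such that $\alpha_{\Q}$ is the image of $H^{-1}\bL(V_{-1})_{\Q}$.
Let $\beta$ be the image of $H^0\bL$ in $H^0\bL(V/V_{-2})_{\Q}$, which is a lattice.
Let $\bN(M)$ and $\bL_1$ be the fibers of $\bN_g \to \beta$ and $\bL \to \beta$.
Let $\bP(M)$ be the cone of $\alpha[1] \to \bL_1$,
and let $\bN_0(M)$ be the fiber of $\bN(M) \to \bL_1 \to \bP(M)$.
\end{Def}

\begin{Prop}
Thm.\ \ref{main: existence} \eqref{item: points}, \eqref{item: finiteness},
Thm.\ \ref{main: duality} \eqref{item: eta}, \eqref{item: annihilators}
and Thm.\ \ref{main: pure} hold.
\end{Prop}

\begin{proof}
The complex $\bN(M)$ is cut out of $\bC$ by $\bH_M = \Ker(\bH_g \to \beta)$.
We have $\bH_M(k) = H^1_M$ by Prop.\ \ref{prop: L} applied to $V/V_{-2}$.
Write $\bL = [L^{-1} \to L^0]$ with lattices $L^i$. Then
\[
	\bP(M) = [L^{-1}/\alpha \to \Ker(L^0 \to \beta)]
\]
is a lattice complex.
If $F$ is the fiber of $\bN_g \to \bL$, there is a triangle $F \to \bN_0(M) \to \alpha[1]$.
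So $\bN_0(M)$ is connected.
For any lattice complex $P$, the groups $\Hom(\alpha[2],P)$ and $\Hom(\bN_0(M),P[-1])$ vanish.
Hence $\bP(M)$ and $\bN_0(M)$ are functorial.
This proves the assertions of Thm.\ \ref{main: existence}.

Write $\check{A} = \Hom(A,\Z_p)$ for a lattice $A$.
By Prop.\ \ref{prop: duality for L}, we may identify $\bL'$ with $[\check{L}^0 \to \check{L}^{-1}]$.
Apply the same proposition and its functoriality to $V_{-1} \to V$,
whose dual is $V^{\vee} \to V^{\vee}/V_{-1}^{\perp}$.
We find that the kernel of $H^0\bL' \to \beta'$ is the annihilator of $\alpha$.
As $\alpha$ is saturated, $\beta' = \check{\alpha}$. Symmetrically, $\alpha' = \check{\beta}$. Thus
\[
	\bP(M^{\vee}) = [\check{L}^0/\check{\beta} \to \Ker(\check{L}^{-1} \to \check{\alpha})] = \bP(M)^{\D},
\]
and the evaluation pairing pulls back to the restriction of $\eta$ to $\bL_1' \otimes^L \bL_1$.
Together with Prop.\ \ref{prop: uniqueness}, this proves Thm.\ \ref{main: duality} \eqref{item: eta}.

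Since $\beta$ is a lattice, $\Ext^1(\bN_g,\Z_p) = \Ext^1(\bN(M),\Z_p)$.
The group $\bH'(k)$ surjects onto it by Prop.\ \ref{prop: surjectivity}.
The kernel lies in $\bH_g'(k)$ by Prop.\ \ref{prop: orthogonality}.
By Prop.\ \ref{prop: duality for L}, it is the kernel of $\bH_g'(k) \to H^0\bL' = \pi_0(\bH_g')$,
which is $(\bH_{M^{\vee}})_0(k)$.
This is the second isomorphism in \eqref{item: annihilators}.
The first follows from the exact sequence
\[
	0 \to \Ext^1(\bP(M),\Z_p) \to \Ext^1(\bN(M),\Z_p) \to \Ext^1(\bN_0(M),\Z_p) \to 0,
\]
whose first term is the image of $\bH_{M^{\vee}}(k)$ by \eqref{item: eta}.

Finally, let $V_{-2} = 0$ and $V_{-1} = V$; the dual filtration has the same form.
Then $\alpha = H^{-1}\bL$, and $\beta$ is $H^0\bL$ modulo torsion.
So $\bP(M) = \pi_0(\bH_M)$ is a finite group in degree $0$,
and $\bP(M)^{\D}$ is its Pontryagin dual. This gives Thm.\ \ref{main: pure}.
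\end{proof}

\begin{Rmk} \label{rmk: l-part}
Let $l \ne p$ and let $T$ be a lattice in a filtered $l$-adic representation of $G_K$.
Then $\bL = R\Gamma(K,T)[1]$ is a two-term complex of $\Z_l$-lattices,
dual to that of $T^{\ast}(1)$ by the classical duality for tame inertia.
Def.\ \ref{def: Neron} and the second paragraph of the above proof apply without change.
They give the $l$-adic component complex and its duality.
\end{Rmk}

\begin{Rmk}
Let $\operatorname{char} K = 0$ and $n \ge 2$.
Since $B(\Q_p(1-n)) = 0$, the component group of $\Z_p(1-n)$ is $H^0(K,\Q_p/\Z_p(1-n))$,
and that of $\Z_p(n)$ is its dual.
These groups are nonzero when $p-1$ divides $n-1$.
So beyond the range of $1$-motives, crystalline representations can have nontrivial component groups.
The analogous group over a $p$-adic field occurs in the volume formula \cite[Thm.\ 4.2]{BK90}.
\end{Rmk}

\section{Comparison with N\'eron models of $1$-motives}
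\label{sec: comparison}

Let $M = [Y \to G]$ be a $1$-motive over $K$, where $G$ is an extension of $A$ by a torus $T$.
Put $\bar M = [Y \to A]$ and $M^{\vee} = [Y' \to G']$.
The realization $M_p$ consists of $J = M \otimes^L \Q_p/\Z_p[-1]$ and $V = V(J)$,
with $V_{-2}$ and $V_{-1}$ coming from $T$ and $G$.
It is admissible.
Indeed, over a finite separable extension, $J$ is a Baer sum
of a $p$-divisible group with good reduction and a pushout of Kummer extensions \cite[\S 4]{Ray94}.

The morphism $J \to M$ has uniquely $p$-divisible cone, so $\bC = R\bGamma(K,M)^{\wedge}$.
We identify $(M^{\vee})_p$ with $(M_p)^{\vee}$ by restricting the biextension $M^{\vee} \otimes^L M \to \Gm[1]$.
Then \eqref{eq: cup product} is the completion of the pairing of \cite[\S 6]{Suz19}.
We use the following results of \cite[Prop.\ 4.10, 6.1--6.4, Rmk.\ 6.6]{Suz19}.
\begin{itemize}
	\item
	The functor $R\bGamma(\Order_K,\;\cdot\;)$ takes \eqref{eq: Suzuki triangle} to
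	$\bGamma(K,G)_0 \to \tau_{\le 0}R\bGamma(K,M) \to \mathcal{P}(M)$.
	The pairing on the middle terms comes from $\eta_M$, which is an isomorphism.
	\item
	The pairing gives $\bH^1(K,M) \isomto (\bGamma(K,G')_0)^{\ast}$,
	and $\bH^1(K,M) = \bH^1(K,\bar M)$.
\end{itemize}
Denote the derived $p$-completion of this triangle by $\hat N_0(M) \to \hat N(M) \to \mathcal{P}(M) \otimes \Z_p$.
Its first term is connected.
The next proposition gives Thm.\ \ref{main: existence} \eqref{item: comparison}
and Thm.\ \ref{main: duality} \eqref{item: comparison of pairings}, and so completes the proofs.

\begin{Prop}
This triangle is canonically isomorphic to $\bN_0(M_p) \to \bN(M_p) \to \bP(M_p)$,
and $\eta_M \otimes \Z_p$ corresponds to $\eta_{M_p}$.
\end{Prop}

\begin{proof}
Complete the triangle $\tau_{\le 0}R\bGamma(K,M) \to R\bGamma(K,M) \to \bH^1(K,M)[-1]$.
We see that $\hat N(M)$ is the subcomplex of $\bC$ cut out by
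\[
	S(M) = \Ker\bigl(\bH \to T_p\bH^1(K,M)\bigr).
\]
This is a $p$-adic group, and $\bH/S(M)$ is torsion-free.
By the second item above, $S(M)$ is the annihilator of $\hat N_0(M^{\vee})$,
and it is the inverse image of $S(\bar M)$.

The Kummer class of a point of $G(K)$ is the realization of a $1$-motive $[Y \oplus \Z \to G]$.
So it lies in $\bH_g(k)$.
Now $G(K)$ has image of finite index in $H^0(K,M)$, which has $p$-adically dense image in $S(M)(k)$.
As $\bH_g(k)$ is closed and saturated, $S(M) \subset \bH_g$.
The same holds for $M^{\vee}$, so $\hat N_0(M^{\vee}) \to \bC'$ factors through $\bN_g'$.
By Prop.\ \ref{prop: duality for L}, the points of $(\bH_g)_0$ annihilate $\bN_g'$. Hence
\[
	(\bH_g)_0 \subset S(M) \subset \bH_g.
\]
Apply this to $\bar M$.
The group $\pi_0(S(\bar M)) = H^0\mathcal{P}(\bar M) \otimes \Z_p$ is finite,
because the component group of $A$ and $H^1(K,Y)$ are finite.
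So $S(\bar M)(k)$ is the inverse image of $H^1_f(V/V_{-2})$.
Therefore $S(M)(k) = H^1_{M_p}$, and $\hat N(M) = \bN(M_p)$.

The morphisms from this complex to $\mathcal{P}(M) \otimes \Z_p$ and to $\bP(M_p)$
both have connected fibers, and likewise for $M^{\vee}$.
In both cases the cup product descends to a perfect pairing.
Prop.\ \ref{prop: uniqueness} therefore identifies the two quotients, and with them the fibers and the pairings.
\end{proof}

\end{document}
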